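\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rt}{\mathit{rt}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\MWOE}{\mathit{MWOE}}
\newcommand{\Flood}{\textnormal{\textsc{Flood}}}
\newcommand{\Scan}{\textnormal{\textsc{Scan}}}

\title{A Simpler Deterministic Distributed MST Algorithm,\\
with No Coloring and No Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elkin \cite{E20} showed that the \emph{minimum spanning tree} (MST) of an
$n$-vertex $m$-edge network of hop-diameter $D$ can be computed
deterministically in $O((D+\sqrt n)\log n)$ time, with
$O(m\log n+n\log n\log^* n)$ messages. The hard part of the proof is to split
the MST into few fragments of small diameter. This is done by coloring and
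matching a graph of fragments in each of logarithmically many merging phases.

We give a simpler, self-contained proof. It has no coloring, no matching, and
no recurrence for the diameters of fragments. The fragments are Voronoi cells,
computed by flooding, and their centers are thinned out by a single rule: a
center with a small cell withdraws if a nearby center beats it in the current
bit of their identities. The running time is the same as in \cite{E20}, and the
number of messages is $O(m\log n)$. If a root vertex is given, as it is in
\cite{E20}, a short addition lowers this number to $O(m+n\log n)$.
\end{abstract}

\section{Introduction}

\subsection{Background and New Results}

In the distributed \emph{minimum spanning tree} (MST) problem, the vertices of
a weighted network must find out which of their edges belong to its MST. Let
$n$, $m$ and $D$ denote the number of vertices, the number of edges and the
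hop-diameter. Gallager, Humblet and Spira \cite{GHS83} solved the problem in
$O(n\log n)$ time with $O(m+n\log n)$ messages. Following \cite{GKP98}, Kutten
and Peleg \cite{KP98} reduced the time to $O(D+\sqrt n\log^* n)$, at the price
of $O(m+n^{3/2})$ messages. Up to polylogarithmic factors, $D+\sqrt n$ rounds
are necessary \cite{PR00}, and so are $m$ messages \cite{AGPV90}.

Pandurangan, Robinson and Scquizzato \cite{PRS17} were the first to approach
both lower bounds at once, with a randomized algorithm. Elkin \cite{E20} then
gave a much simpler deterministic algorithm, which takes
$O((D+\sqrt n)\log n)$ time and sends $O(m\log n+n\log n\log^* n)$ messages.
His is the simplest proof of these bounds that we know of.

In this paper we give a simpler proof, of a slightly stronger statement. Our
deterministic algorithm takes $O((D+\sqrt n)\log n)$ time and sends
$O(m\log n)$ messages (Theorem~\ref{thm:mst}). Like that of \cite{E20}, it
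extends to the CONGEST$(b\log n)$ model, where it takes
$O((D+\sqrt{n/b})\log n)$ time (Theorem~\ref{thm:b}). We also show how to lower
the number of messages to the $O(m+n\log n)$ of \cite{GHS83} when a root vertex
is given (Theorem~\ref{thm:few}).

\subsection{Technical Overview}

The algorithm of \cite{E20} has two parts. The first splits the MST into
$O(n/k)$ \emph{base fragments} of diameter $O(k)$, for
$k\approx D+\sqrt n$. The second, adapted from \cite{PRS17}, finishes by
Bor\r{u}vka's method. In each phase every base fragment reports one edge to
the root of a BFS tree, and the root decides what to merge. We keep the second
part, except that answers simply retrace the reports, so no routing scheme is
needed.

The difficulty lies in the first part. A Bor\r{u}vka phase can join a long
chain of fragments, and the result may be too deep to communicate in. The
remedy in \cite{GKP98,L16,E20} is to restrain each phase. One forms a virtual
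graph on the fragments of small diameter, simulates the 3-coloring algorithm
of Cole and Vishkin \cite{CV86} on it, turns the coloring into a maximal
matching, merges the matched pairs, and attaches the remaining fragments to
their neighbors. Sizes and diameters are then bounded by induction. We replace
all of this by two short loops.

The first loop is Bor\r{u}vka's algorithm with no restraint, except that floods
stop at radius $k$. In a tree with fewer than $k$ vertices, the cutoff has no
effect. In a larger tree a flood may cover only a part of it, or there may be no
flood at all. This does no harm, and need not even be detected, because the
lightest edge leaving \emph{any} set of vertices is an MST edge. After
$\lceil\log k\rceil$ phases every tree has at least $k$ vertices.

The second loop cuts these trees into Voronoi cells. All vertices start as
centers, and we go through the bits of their identities. A center withdraws if
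it loses in the current bit to a center within distance $2k$, \emph{and its
cell has fewer than $k$ vertices}. Without the last condition this is the
ruling set algorithm of Awerbuch, Goldberg, Luby and Plotkin \cite{AGLP89}, in
which the radius of the cells can grow by $2k$ with every bit. With the
condition the radius never exceeds $3k$, since a vertex loses its center only
when it is close to that center. Nevertheless, no small cell survives. This
observation (Lemma~\ref{lm:thin}) is the main new ingredient.

The two loops take $O(k\log n)$ time, whereas the construction they replace
takes $O(k\log^* n)$. The difference does not affect the result, as the second
part of the algorithm takes $O(k\log n)$ time anyway.

\subsection{Related Work}

The plan of first growing large trees and then cutting them is due to Kutten
and Peleg \cite{KP98}. They cut a tree by repeatedly contracting clusters, with
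an $O(\log^* n)$-time symmetry-breaking routine at every level. Mashreghi and
King \cite{MK19} truncate fragments that become too deep in their asynchronous
algorithm. Our first loop finds the new leader of a tree at an edge that was
chosen from both sides, which is the \emph{core edge} of \cite{GHS83}. The
bit-by-bit elimination of \cite{AGLP89} has been used for other clustering
problems, for example in \cite{RHG23}.

Two later deterministic MST algorithms are also near-optimal in time and
messages. Haeupler, Hershkowitz and Wajc \cite{HHW18} treat the more general
part-wise aggregation problem, and Elkin and Goldenfeld \cite{EG26} achieve
polylogarithmic memory as well. Both rely on coloring a graph of fragments. If
vertices initially know the identities of their neighbors, randomized
algorithms can use $o(m)$ messages on dense graphs \cite{KKT15,IKM26}. We do not
assume this knowledge.

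\section{Preliminaries}
\label{sec:prel}

We work in the synchronous CONGEST model on a connected graph $G=(V,E)$ with
$n\ge2$. A vertex $v$ initially knows its unique $O(\log n)$-bit identity
$\Id(v)$ and the weights of its edges. In a round it may send over each edge a
message holding $O(1)$ weights and $O(\log n)$-bit numbers. In the
CONGEST$(b\log n)$ model a message may be $b$ times as long. Neighbors first
exchange identities, and use them to break ties between weights. So we assume
that the weights are distinct and the MST is unique.

As in \cite{E20}, we begin by building a BFS tree $\tau$ from a root $\rt$, in
$O(D)$ time with $O(m)$ messages. (If no root is given, one can be elected
deterministically in $O(D\log n)$ time with $O(m\log n)$ messages
\cite{KPPRT15}. This is within the bounds of Theorems \ref{thm:mst}
and~\ref{thm:b}.) A convergecast and a broadcast on $\tau$ tell all vertices
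$n$, the depth $h\le D$ of $\tau$, the length $\ell=O(\log n)$ of the longest
identity, and a common starting round. Every later step is allotted a number of
rounds known to all, so the vertices proceed in lockstep.

A \emph{fragment} is a subtree of the MST, and an \emph{MST forest} is a
collection of disjoint fragments that cover $V$. For
$\emptyset\ne X\subsetneq V$, let $\MWOE(X)$ be the minimum-weight edge with
exactly one endpoint in $X$. By the standard \emph{cut rule}, $\MWOE(X)$
belongs to the MST for every such $X$. We use two elementary procedures.

\paragraph{Flooding.}
Let $H$ be an MST forest, with every vertex knowing its edges in $H$, and let
$d_H$ denote hop-distance in $H$. Given a set $S\subseteq V$ of \emph{centers}
and a radius $r$, assign each vertex $v$ with $d_H(v,S)\le r$ to the center $x$
that minimizes $(d_H(v,x),\Id(x))$ lexicographically. The vertices assigned to
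$x$ form its \emph{cell}.

The procedure $\Flood(S,r)$ computes the cells. In round~1 the centers send
their identities over their $H$-edges. A non-center that first hears something
in round $j$ adopts the smallest identity it hears in that round, and takes a
sender of this identity as its parent. If $j<r$, it forwards the identity over
its $H$-edges in round $j+1$. Finally, children notify their parents. By
induction on $j$, every vertex at distance $j\le r$ from $S$ adopts its own
center. So each cell is a fragment of depth at most $r$, rooted at its center.
The flood takes $O(r)$ time and $O(n)$ messages, and so does a broadcast or a
convergecast in all cells at once.

\paragraph{Scanning.}
Suppose that the vertices of each cell share a \emph{label}. Different cells
may have the same label, and vertices outside the cells have none. The
\emph{candidate} of a cell is the lightest edge of $G$ from the cell to a
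vertex that does not have its label, if there is such an edge. In the procedure
$\Scan$, every labeled vertex sends its label to its neighbors in $G$, and each
cell convergecasts a minimum. Thus each center learns its candidate, and the
label at the far end, in $O(r)$ time with $O(m)$ messages.

\section{The Algorithm and its Analysis}
\label{sec:alg}

Set $k=\max\{h,\lceil\sqrt n\,\rceil\}$, so that $k\le n$. In
Section~\ref{sec:forest} we construct an MST forest of $N\le n/k$ cells of
depth at most $3k$, in $O(k\log n)$ time with $O(m\log n)$ messages. These
cells are the \emph{base fragments}, and they do not change afterwards. The
choice of $k$, which is taken from \cite{E20}, gives
\begin{equation}
\label{eq:k}
h+N\le 2k \qquad\text{and}\qquad hN\le n .
\end{equation}
By the following standard fact (see \cite{Pel00}), all $N$ centers can therefore
consult the root in $O(k)$ time with $O(n)$ messages.

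\begin{lemma}
\label{lm:trip}
Suppose that $N$ vertices hold one report each. The reports can be delivered to
$\rt$ in $h+N$ rounds with at most $hN$ messages. An answer to each report can
be returned to its author at the same cost.
\end{lemma}

\begin{proof}
Order the reports by the identities of their authors. In every round, each
non-root vertex forwards to its parent in $\tau$ the first report it holds, if
any. We claim that if the $j$th report passes through a vertex $v$ of depth
$d\ge1$, then it leaves $v$ by round $t=h-d+j$. By induction on $t$, at the end
of round $t-1$ this report has reached $v$, and all earlier reports that pass
through $v$ have left. So if it is still at $v$, it is sent in round $t$. This
proves the claim and the time bound. Each report crosses at most $h$ edges. To
return the answers, the vertices replay the same schedule backwards.
\end{proof}

We now run Bor\r{u}vka's algorithm as in \cite{PRS17,E20}. We maintain an MST
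forest $T$, and labels such that two vertices have the same label if and only
if they are in the same tree of $T$. Initially $T$ consists of the base
fragments, each labeled by the identity of its center. Repeat the following
phase $\lceil\log n\rceil$ times.

\begin{enumerate}
\item Run $\Scan$ on the base fragments. Each center reports to $\rt$ its
label, its candidate (if any), and the label at the far end of the candidate.
\item For each label, $\rt$ \emph{picks} the lightest candidate reported with
that label. It computes which trees of $T$ are joined by the picked edges, and
gives each joined tree the smallest of its old labels. It answers each center
with its new label, and with whether its candidate was picked.
\item Each center broadcasts the answer and its candidate in its base fragment.
The endpoint of a picked edge informs the other endpoint, and the edge is added
to $T$.
\end{enumerate}

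Every tree $X$ of $T$ is a union of base fragments. Hence, unless $X$ spans
$V$, the edge picked for its label is $\MWOE(X)$. So $T$ remains an MST forest,
and each phase at least halves the number of its trees until only one is left.
At the end $T$ is the MST.

By Lemma~\ref{lm:trip} and (\ref{eq:k}), a phase takes $O(k)$ time and $O(m)$
messages. Since $k=O(D+\sqrt n)$, we obtain our main result.

\begin{theorem}
\label{thm:mst}
In the CONGEST model, the MST can be computed deterministically in
$O((D+\sqrt n)\log n)$ time with $O(m\log n)$ messages.
\end{theorem}

The remainder of this section gives two extensions, which are not needed for
Theorem~\ref{thm:mst}.

In the CONGEST$(b\log n)$ model, set $k=\max\{h,\lceil\sqrt{n/b}\,\rceil\}$,
and let a vertex forward the first $b$ reports it holds in each round. The
proof of Lemma~\ref{lm:trip} applies with $t=h-d+\lceil j/b\rceil$, because at
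the end of round $t-1$ fewer than $b$ earlier reports have yet to leave $v$.
Delivery thus takes $h+\lceil N/b\rceil\le 2k$ rounds and at most $hN\le n$
messages. Nothing else changes.

\begin{theorem}
\label{thm:b}
For every integer $b\ge1$, the MST can be computed deterministically in the
CONGEST$(b\log n)$ model in $O((D+\sqrt{n/b})\log n)$ time with $O(m\log n)$
messages.
\end{theorem}

Finally, suppose that the root is given. The whole algorithm, including
Section~\ref{sec:forest}, then sends $O(m+n\log n)$ messages outside its
$O(\log n)$ calls to $\Scan$. We make these calls cheaper by rejecting internal
edges, as in \cite{GHS83}, and use doubling to keep them fast.

Each vertex $v$ keeps a list of its edges, sorted by weight. In a call to
$\Scan$, a labeled vertex $v$ no longer announces its label. Instead it queries
the labels at the far ends of its listed edges, lightest first, in batches of
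$1,2,4,\ldots$ edges. It stops after a batch in which some far end does not
have the label of $v$, or when the list ends. It then deletes from its list
every queried edge that joins equal labels and is not in the current forest
($T$ here, and $H$ in Section~\ref{sec:forest}).

Vertices with equal labels are connected in the current forest. So a deleted
edge closes a cycle with MST edges, and is not in the MST. By the cut rule no
$\MWOE$ is ever deleted, and hence the algorithm adds the same edges as before.

If $v$ queries $s$ edges before its last batch, then it queries at most $2s+1$
edges in that call. Each of the $s$ edges is either deleted or a forest edge.
There are at most $2m$ deletions in the entire execution, and the forest has
fewer than $n$ edges in each call. So all calls together send $O(m+n\log n)$
messages. The batches add $O(\log n)=O(k)$ rounds to a call.

\begin{theorem}
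\label{thm:few}
In the CONGEST model with a given root vertex, the MST can be computed
deterministically in $O((D+\sqrt n)\log n)$ time with $O(m+n\log n)$ messages.
\end{theorem}

\section{Constructing an MST Forest}
\label{sec:forest}

Fix an integer $k$ with $1\le k\le n$. Call a tree or a cell \emph{small} if it
has fewer than $k$ vertices. We first grow an MST forest $H$ with no small
trees, and then cut it into shallow cells, none of which is small.

\paragraph{Growing.}
Start with the forest $H$ of singletons and with $S=V$. Repeat the following
phase $\lceil\log k\rceil$ times.

\begin{enumerate}
\item Run $\Flood(S,k)$, label each cell by the identity of its center, and run
$\Scan$. Each cell $C\ne V$ \emph{chooses} its candidate, which is $\MWOE(C)$.
The center broadcasts this edge in $C$, and its endpoint in $C$ informs the
other endpoint.
\item Add the chosen edges to $H$. The new set $S$ consists of the endpoint of
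smaller identity of every edge that was chosen from both sides.
\end{enumerate}

By the cut rule, $H$ remains an MST forest. A tree that is not small may have
any number of centers, including none, and its cells may choose edges that are
already in $H$. None of this matters for the next lemma.

\begin{lemma}
\label{lm:grow}
After $i$ phases, every small tree of $H$ has exactly one center and at least
$2^i$ vertices.
\end{lemma}

\begin{proof}
This holds for $i=0$. Let $K$ be a small tree after phase $i+1$, formed from
the trees $K_1,\ldots,K_q$ that existed before that phase. Each $K_j$ is small,
so by induction it had exactly one center, and the cell of this center was all
of $K_j$. Since $k\le n$, this cell was not $V$, and it chose an edge leaving
$K_j$. That edge lies in $K$. Hence $q\ge2$, and $K$ has at least $2^{i+1}$
vertices.

No other cell meets $K$, so no other cell chose an edge of $K$. As $K$ is a
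tree, it has exactly $q-1$ new edges. They were chosen $q$ times in total, each
once or twice. So exactly one was chosen twice, and $K$ has exactly one center.
\end{proof}

In particular, after $\lceil\log k\rceil$ phases no tree of $H$ is small.

\paragraph{Cutting.}
From now on $H$ is fixed. Write each identity with $\ell$ bits, and append the
complements of these bits. For $t=1,\ldots,2\ell$, let $A_t$ be the set of
vertices whose string has a $1$ in position $t$. Then for every ordered pair of
distinct vertices $x,y$ there is a $t$ with $x\in A_t$ and $y\notin A_t$.

Reset $S=V$, and run the following phase for $t=1,\ldots,2\ell$.

\begin{enumerate}
\item Run $\Flood(S,3k)$. Each center counts the vertices of its cell by a
convergecast.
\item Run $\Flood(S\cap A_t,2k)$. A center outside $A_t$ \emph{withdraws} from
$S$ if this flood reaches it and its cell from step~1 is small.
\end{enumerate}

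The output is the set of cells of a final $\Flood(S,3k)$.

\begin{lemma}
\label{lm:thin}
The output cells cover $V$, and none of them is small.
\end{lemma}

\begin{proof}
We first show that $d_H(v,S)\le3k$ for every vertex $v$ at all times. This
holds when $S=V$. Consider phase $t$, and let $y$ be the center of $v$ in
step~1. If $y$ stays, the bound is preserved. If $y$ withdraws, then its cell
is a small tree, so $d_H(v,y)<k$. Moreover, $y$ is within distance $2k$ of a
center in $A_t$, and that center stays. The bound is again preserved.

Thus the cells of $\Flood(S,3k)$ always cover $V$. Each vertex is assigned to
its best center in $S$, according to a fixed order, and $S$ only shrinks. So
the cell of a center can only grow as long as that center stays.

Suppose that the output cell $C$ of some center $y$ is small. The tree of $H$
that contains $y$ is not small, so an edge of $H$ leads from $C$ to a vertex
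$u\notin C$. Let $x\ne y$ be the center of the output cell of $u$. Then
\[
d_H(u,x)\le d_H(u,y)\le|C|<k,
\qquad\text{and so}\qquad d_H(x,y)<2k .
\]
Take $t$ with $x\in A_t$ and $y\notin A_t$. In phase $t$ both $x$ and $y$ were
centers, so the flood of step~2 reached $y$. The cell of $y$ in step~1 was
contained in $C$, and was therefore small. Hence $y$ withdrew, a contradiction.
\end{proof}

The output cells are disjoint and have at least $k$ vertices each, so there are
at most $n/k$ of them. Each of the $\lceil\log k\rceil$ growing phases takes
$O(k)$ time, and sends $O(n)$ messages besides one call to $\Scan$. Each of the
$2\ell=O(\log n)$ cutting phases takes $O(k)$ time and sends $O(n)$ messages.
This proves the following theorem, which is what Section~\ref{sec:alg}
required.

\begin{theorem}
\label{thm:forest}
Let $1\le k\le n$ be an integer. After the initialization of
Section~\ref{sec:prel}, an MST forest of at most $n/k$ rooted fragments, each
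of depth at most $3k$, can be computed deterministically in $O(k\log n)$ time
with $O(m\log k+n\log n)$ messages.
\end{theorem}

\end{document}
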